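\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,left=2.8cm,right=2.8cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{leftmargin=0.8cm,topsep=2pt,itemsep=0pt}
\setlist[enumerate]{label=\textup{(\roman*)}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{char}\,}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
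\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE \textbf{Primitive representations of minimal extensions}} \\[11pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.8\textwidth}
\small
Harper and Liebeck (2024), building on work of Feit and Tits (1978), showed that every primitive projective representation of small dimension of a minimal extension of a finite nonabelian simple group $G$ comes from $G$, and they gave a version for direct powers of simple groups. We give short elementary proofs of both theorems, with no induction on the dimension and no structure theory of extraspecial groups. The proofs also turn the first bound into a divisibility condition and make the second exponential in the number of simple factors.
\end{minipage}
\end{center}

\section{Introduction} \label{s:intro}

A \emph{minimal extension} of a finite group $G$ is a homomorphism $\gamma\colon H \to G$ from a finite group $H$ onto $G$ that maps no proper subgroup of $H$ onto $G$. It is \emph{proper} if $\ker\gamma \neq 1$.

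Fix an algebraically closed field $k$ and write $V = k^m$. A subgroup of $\PGL_m(k)$ is \emph{primitive} if its preimage in $\GL_m(k)$ is irreducible and preserves no decomposition of $V$ as a direct sum of two or more nonzero subspaces. A projective representation is primitive if its image is. For a finite nonabelian simple group $T$, let $R_k(T)$ be the least $m$ such that $T$ embeds in $\PGL_m(k)$. Let $n_T$ and $n'_T$ be the least $n$ such that $T$ embeds irreducibly in $\Sp_{2n}(2)$ and in $\GL_{2n}(2)$, respectively, so $n'_T \leq n_T$.

Feit and Tits \cite{FT} proved that a nontrivial projective representation of least dimension of a minimal extension of $T$ factors through $T$, unless $\ch k \neq 2$ and the dimension is at least $2^{n_T}$. The groups with $2^{n_T} < R_k(T)$ were found by Kleidman and Liebeck \cite{KL}. Harper and Liebeck went beyond the least dimension in the two main results of \cite{HL}, Theorems~1 and~4 there, which we state together.

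\begin{theorem*}[Harper \& Liebeck, 2024]
Let $T$ be a finite nonabelian simple group, $\ell \geq 1$, $\gamma\colon H \to T^\ell$ a minimal extension and $\lambda\colon H \to \PGL_m(k)$ a primitive projective representation.
\begin{enumerate}
\item If $\ell = 1$, and either $\ch k = 2$ or $m < 2^{n_T}$, then $\ker\gamma \leq \ker\lambda$.
\item If $\lambda$ is faithful, and either $\ch k = 2$ or $m < \ell \cdot 2^{n'_T}$, then $\ker\gamma = 1$.
\end{enumerate}
\end{theorem*}

Our purpose is to give simpler proofs. We obtain part~(i) in the following slightly stronger form.

\begin{theorem} \label{thm:simple}
Let $\gamma\colon H \to G$ be a minimal extension of a finite nonabelian simple group. If $H$ has a primitive projective representation $\lambda\colon H \to \PGL_m(k)$ with $\ker\gamma \not\leq \ker\lambda$, then $\ch k \neq 2$ and $2^{n_G}$ divides $m$.
\end{theorem}

Write $P(G)$ for the least index of a proper subgroup of the simple group $G$. The next statement contains \cite[Corollary~2]{HL}.

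\begin{corollary} \label{cor:simple}
With $\gamma$ as in Theorem~\ref{thm:simple}, an irreducible projective representation of $H$ of dimension $m < P(G)$ factors through $G$, unless $\ch k \neq 2$ and $2^{n_G}$ divides $m$.
\end{corollary}

Indeed, if such a representation were imprimitive, then $\gamma$ would map the stabiliser of a summand to a proper subgroup of $G$ of index at most $m$.

Our second theorem concerns direct powers. It implies part~(ii) above, because $n_T \geq n'_T$ and the constant $c$ in it satisfies $c^{\ell-1} \geq 2^{\ell-1} \geq \ell$.

\begin{theorem} \label{thm:power}
Let $T$ be a finite nonabelian simple group and put $c = \min\{R_k(T), 2^{n_T}\}$. Let $\gamma\colon H \to T^\ell$ be a proper minimal extension, where $\ell \geq 1$. If $H$ has a faithful primitive projective representation of dimension $m$ over $k$, then $\ch k \neq 2$ and $m \geq 2^{n_T} c^{\ell-1}$.
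\end{theorem}

This bound is attained for every $\ell$, as we now illustrate.

\begin{example*}
Let $\ch k \neq 2$ and $T = \Sp_{2n}(2)$ with $n \geq 4$. Then $n_T = n$, and $R_k(T) > 2^n$ by \cite{LS}, so the bound is $2^{n\ell}$. The construction in \cite{FT} gives a minimal extension $H_0 \leq \PGL_{2^n}(k)$ of $T$ whose kernel $N_0$ is irreducible of order $2^{2n}$. Then $H_0^\ell$ is a minimal extension of $T^\ell$, since the Frattini subgroup respects direct products of finite groups, and the tensor product embeds it in $\PGL_{2^{n\ell}}(k)$. It is primitive: the irreducible group $N_0^\ell$ is transitive on the summands of any invariant decomposition, so the stabiliser of a summand maps onto $T^\ell$ and hence is all of $H_0^\ell$.
\end{example*}

Let us compare our argument with the earlier ones. The guiding idea, due to Feit and Tits, is that a normal $r$-subgroup leads to a splitting if $r$ is odd and to a symplectic $\F_2$-module if $r=2$. Following them, Harper and Liebeck factorise $\lambda$ as a tensor product and use induction on $m$ to make this subgroup irreducible. They then quote from \cite{FT} the classification of the relevant $r$-groups of symplectic type, the structure of their automorphism groups, and their representations and normalisers. For $T^\ell$, the induction also requires an analysis of subdirect products. Guralnick and Tiep \cite[Theorem~7.1]{GT} have a short proof of the original Feit--Tits theorem. It rests on a splitting result \cite[Proposition~2.1]{GT} that needs no irreducibility, which they trace to Isaacs \cite[Theorem~9.1]{Isaacs}. They prove it by constructing an extraspecial quotient and quoting the structure of its automorphism group.

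We take a minimal normal subgroup of the projective group and work with its \emph{full} preimage in $\GL_m(k)$. This preimage need not be irreducible and we never identify it. For odd $r$ the splitting is proved directly, from Baer's trick \cite{Baer} and the divisibility of $k^\times$, and for $r=2$ the bound is a dimension count. For Theorem~\ref{thm:power} we multiply the bounds given by several minimal normal subgroups. This is a version of the familiar tensor decomposition for the generalised Fitting subgroup of a primitive linear group (see \cite{Collins}, and \cite[Proposition~4.9]{Tracey} for the use of that subgroup with minimal extensions). Thus the individual devices are classical, and our contribution is the short route through them.

\begin{remark*}
Irreducibility is part of the usual definition of primitivity. It is left implicit in the definition in \cite{HL}, but it is used in the proofs there and it cannot be dropped. For instance, let $\ch k = 2$ and consider the minimal extension $\SL_2(5) \to A_5$. The radical of the projective cover of the trivial $k\SL_2(5)$-module is indecomposable of dimension $23$, a prime not dividing $|\SL_2(5)|$. It therefore has no invariant decomposition, yet the centre does not act on it by scalars.
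\end{remark*}

\section{Preliminaries} \label{s:prelims}

\subsection{Normal subgroups of primitive groups} \label{ss:normal}

We identify $k^\times$ with the scalars in $\GL(V)$, and for $M \leq \PGL(V)$ we write $\wt{M}$ for the full preimage of $M$ in $\GL(V)$. Since scalars are central, $\PGL(V)$ acts on $\GL(V)$ by conjugation. We write $[x,y] = x^{-1}x^y$ for $x \in \GL(V)$ and $y$ in either group.

We need two textbook facts about a finite-dimensional irreducible module $W$ over $k$ for an arbitrary group $X$. The restriction of $W$ to a normal subgroup is the direct sum of its homogeneous components, and $X$ permutes these (Clifford's theorem). The image of $X$ spans $\End_k(W)$ (Burnside's theorem).

\begin{lemma} \label{lem:clifford}
Let $M$ be a nontrivial normal subgroup of a primitive group $H \leq \PGL(V)$. Then $V$ is a direct sum of isomorphic irreducible $k\wt{M}$-modules. Their dimension, denoted $d(M)$, is at least $2$, and $\wt{M}$ is nonabelian.
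\end{lemma}

\begin{proof}
By primitivity there is only one homogeneous component. If $d(M) = 1$, as is the case when $\wt{M}$ is abelian, then $\wt{M}$ consists of scalars, contrary to $M \neq 1$.
\end{proof}

Both theorems rest on the next result, in which $G$ is any finite group.

\begin{proposition} \label{prop:key}
Let $H \leq \PGL(V)$ be finite and primitive, let $\gamma\colon H \to G$ be a minimal extension with kernel $N$, and let $A \leq N$ be a minimal normal subgroup of $H$. Then $\ch k \neq 2$, $A \leq Z(N)$, and $A$ is an irreducible $\F_2G$-module with an invariant nondegenerate alternating form. Moreover, $d(A)^2 = |A|$.
\end{proposition}

\begin{proof}
If $S$ is a Sylow subgroup of $N$, then $N_H(S)\gamma = G$ by the Frattini argument, so $S$ is normal in $H$. Hence $N$ is nilpotent, which gives $A \cap Z(N) \neq 1$ and so $A \leq Z(N)$. Thus $A$ is an irreducible $\F_rG$-module for some prime $r$.

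For $x,y \in \wt{A}$, the commutator $[x,y]$ is a scalar. It is therefore multiplicative in each variable, and it depends only on the images of $x$ and $y$ in $A$. In particular, $[x,y]^r = 1$. Some commutator is nontrivial by Lemma~\ref{lem:clifford}, so $r \neq \ch k$. Identifying the $r$th roots of unity with $\F_r$, we obtain a nonzero $H$-invariant alternating form on $A$, which is nondegenerate since $A$ is irreducible. In other words,
\begin{equation} \label{eq:dual}
a \mapsto [\,\cdot\,,a] \quad \text{is an isomorphism} \quad A \to \Hom(A,k^\times).
\end{equation}

Suppose that $r$ is odd. Following Baer, define a new product on $\wt{A}$ by
\[
x * y = xy\,[y,x]^{1/2},
\]
where the square root is the unique one among the $r$th roots of unity. Both $(x*y)*z$ and $x*(y*z)$ equal $xyz\,([y,x][z,x][z,y])^{1/2}$. We have $y*x = x*y$ since $yx = xy[y,x]$, and $x*y = xy$ whenever $x$ and $y$ commute. So $(\wt{A},*)$ is an abelian group with subgroup $k^\times$ and quotient $A$, and $H$ acts on it by automorphisms.

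Let $\Omega$ be the set of homomorphisms $f\colon (\wt{A},*) \to k^\times$ that are the identity on $k^\times$. A divisible subgroup of an abelian group is a direct factor, so $\Omega$ is nonempty, and hence it is a coset of $\Hom(A,k^\times)$. The group $H$ permutes $\Omega$ through its action on $\wt{A}$, and
\[
f(x^a) = f(x[x,a]) = f(x)[x,a] \qquad (f \in \Omega,\ x \in \wt{A},\ a \in A).
\]
By \eqref{eq:dual}, $A$ acts regularly on $\Omega$. A point stabiliser is therefore a complement to $A$ in $H$, so it is a proper subgroup that maps onto $G$. This contradiction shows that $r = 2$, and so $\ch k \neq 2$.

Finally, let $W$ be an irreducible $k\wt{A}$-submodule of $V$, and choose one lift $x \in \wt{A}$ of each element of $A$. The restrictions of these lifts span $\End_k(W)$, by Burnside's theorem. Since $x^a = [x,a]x$, they are eigenvectors for the conjugation action of $A$, with distinct characters by nondegeneracy. So they form a basis, and $d(A)^2 = |A|$.
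\end{proof}

\subsection{Self-dual modules} \label{ss:selfdual}

The following lemma is needed only for Theorem~\ref{thm:power}. The case $t=1$ is a form of Fong's lemma \cite{Fong}, and we include the usual proof.

\begin{lemma} \label{lem:selfdual}
Let $T$ be a finite nonabelian simple group and $t \geq 1$. If $U$ is a faithful irreducible self-dual $\F_2T^t$-module, then $\dim U \geq 2^t n_T$.
\end{lemma}

\begin{proof}
First let $t = 1$, and let $b$ be a nonzero invariant bilinear form on $U$. If $b$ is symmetric, then $u \mapsto b(u,u)$ is a homomorphism from $U$ to the trivial module, so it is zero and $b$ is alternating. Otherwise $b(u,v)+b(v,u)$ is a nonzero invariant alternating form. In either case the alternating form is nondegenerate by irreducibility, so $\dim U \geq 2n_T$.

Now let $t > 1$, write $T^t = X \times T$ with $X = T^{t-1}$, and let $W$ be an irreducible $\F_2X$-submodule of $U$. Then $U = \sum_{g \in T} Wg$ is, as an $\F_2X$-module, a direct sum of copies of $W$. So $W$ is faithful and self-dual. By the theorems of Schur and Wedderburn, $\End_{\F_2X}(W)$ is a finite field, so it cannot contain the nonabelian group $T$. Hence $U \neq W$, and $\dim U \geq 2\dim W \geq 2^t n_T$ by induction on $t$.
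\end{proof}

\section{Proofs} \label{s:proofs}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm:simple}}}]
Put $N = (\ker\gamma)\lambda \neq 1$. No proper subgroup $K$ of $H\lambda$ satisfies $KN = H\lambda$, for $\gamma$ would map the preimage of $K$ onto $G$. In particular $N \neq H\lambda$, so $H\lambda/N \cong G$ by simplicity, and $H\lambda$ is a minimal extension of $G$ with kernel $N$.

Apply Proposition~\ref{prop:key} to a minimal normal subgroup $A$ of $H\lambda$ contained in $N$. It gives $\ch k \neq 2$ and an irreducible representation $G \to \Sp_{2n}(2)$, where $n \geq 1$ and $d(A) = 2^n$. This representation has dimension at least $2$, so it is nontrivial and hence faithful. Thus $n \geq n_G$, and $2^n$ divides $m$ by Lemma~\ref{lem:clifford}.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm:power}}}]
Regard $H$ as a subgroup of $\PGL(V)$, and write $G = T^\ell$ and $N = \ker\gamma$. Let $M_1 \leq N$ be a minimal normal subgroup of $H$. By Proposition~\ref{prop:key}, $\ch k \neq 2$. Extend $M_1$ to a maximal list $M_1, \dots, M_s$ of distinct minimal normal subgroups of $H$ such that $[\wt{M}_i,\wt{M}_j] = 1$ for $i \neq j$. Then $\wt{M}_1 \times \cdots \times \wt{M}_s$ acts on $V$. As $k$ is algebraically closed, an irreducible submodule is a tensor product of irreducible modules for the factors, so
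\begin{equation} \label{eq:product}
m \geq d(M_1) \cdots d(M_s).
\end{equation}

Each $M_j$ either meets $N$ trivially or lies in $Z(N)$, so $N$ centralises $M_j$ and $G$ acts on $M_j$. Let $\ell_j$ be the number of simple factors of $G$ that act nontrivially on $M_j$. We claim that
\begin{equation} \label{eq:sum}
\ell_1 + \cdots + \ell_s \geq \ell.
\end{equation}
Let $C = C_H(M_1 \cdots M_s)$. An element of $C$ conjugates each $x \in \wt{M}_j$ to a scalar multiple of $x$, so $[C,C]$ centralises every $\wt{M}_j$. A minimal normal subgroup of $H$ in $[C,C]$ would differ from every $M_j$, since $\wt{M}_j$ is nonabelian, and so could be added to our list. Therefore $C$ is an abelian normal subgroup of $H$, and $C\gamma = 1$. Thus every simple factor of $G$ acts nontrivially on some $M_j$, which proves \eqref{eq:sum}.

It remains to bound each $d(M_j)$. If $M_j \cap N = 1$, then $\gamma$ maps $M_j$ isomorphically onto a simple factor of $G$, so $\ell_j = 1$ and $d(M_j) \geq R_k(T)$ by Lemma~\ref{lem:clifford}. If $M_j \leq N$, then by Proposition~\ref{prop:key}, $M_j$ is a faithful irreducible self-dual $\F_2T^{\ell_j}$-module of dimension at least $2$, and in particular $\ell_j \geq 1$. Lemma~\ref{lem:selfdual} gives $\dim M_j \geq 2^{\ell_j}n_T \geq 2\ell_jn_T$, so $d(M_j) = |M_j|^{1/2} \geq (2^{n_T})^{\ell_j}$.

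Hence $d(M_j) \geq c^{\ell_j}$ for all $j$, and $d(M_1) \geq 2^{n_T}c^{\ell_1-1}$. By \eqref{eq:product} and \eqref{eq:sum}, we conclude that $m \geq 2^{n_T}c^{\ell-1}$.
\end{proof}

\end{document}
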